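\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{{\mathbb R}}
\def\x{{\bf x}}
\def\V{{\bf V}}
\def\Ah{\hat A}
\def\H{{\mathcal H}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\centerline{\Large\bf Frequency Locking at Every Rational Ratio for Curvature}
\centerline{\Large\bf and Strain G-equations in Unsteady Cellular Flows}

\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Liu, Xin and Yu observed numerically that flame speeds of the curvature and strain G-equations lock to the frequency of an oscillating cellular flow. We prove that locking occurs at positive Markstein number, and that it occurs at every rational ratio. In the periodically shifted cellular flow, for almost all parameters below an explicit bound on the flow intensity, each positive rational is the ratio of speed to frequency on an interval of frequencies. On this interval the speed is locally independent of the Markstein number. Under a smaller bound the ratio is a devil's staircase. Flows of any intensity are covered when the shift amplitude is large and the ratio is bounded. We also find the asymptotic widths of the main plateaus, and prove at all flow intensities that viscosity or a random shift destroys locking.

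\vspace*{0.5cm}
\noindent{\bf Key words:} G-equations, cellular flows, frequency locking, devil's staircase.

\noindent{\bf AMS subject classification:} 35K93, 37E45, 70H20, 76F25

\section{Introduction}

A premixed flame in a moving gas is wrinkled by the flow. Its mean rate of advance, the turbulent flame speed $s_T$, therefore differs from the laminar speed $s_L$. When the flame is thin, it is commonly represented as the zero level set of a solution of the G-equation \cite{W85,P00}:
\be\label{Gi}
G_t+\V\cdot DG+s_L|DG|=0.
\ee
Flame stretch corrects the local burning speed in proportion to a Markstein number $d>0$. With $n=DG/|DG|$, the curvature G-equation and the strain G-equation are
\be\label{Gc}
G_t+\V\cdot DG+s_L|DG|=d|DG|\,\mathrm{div}\,n,
\ee
\be\label{Gs}
G_t+\V\cdot DG+(s_L+d\,n\cdot D\V\cdot n)|DG|=d|DG|\,\mathrm{div}\,n.
\ee
A linear diffusion in place of the curvature gives the viscous G-equation:
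\be\label{Gv}
G_t+\V\cdot DG+s_L|DG|=d\Delta G.
\ee

For (\ref{Gi}), the speed $s_T$ exists in periodic incompressible flows \cite{XY10,CNS11}. In the steady cellular flow, and with the burning speed cut off at zero, existence was proved for the curvature model in \cite{GLXY24}, while it can fail for the first order strain model \cite{C26}. See \cite{XYR24} for a survey. Our subject is the periodically shifted cellular flow
\be\label{V}
\V=A\big(-\sin(2\pi x+\theta)\cos2\pi y,\ \cos(2\pi x+\theta)\sin2\pi y\big),
\qquad\theta=B\sin2\pi\omega t.
\ee
We also treat the amplified flow, where $\theta=0$ and $A$ is replaced by $A\sin2\pi\omega t$, and the stochastically shifted flow, where $\theta$ is an Ornstein-Uhlenbeck process.

In a time periodic flow one may have $s_T=r\omega$ on an interval of frequencies, with $r$ rational. For (\ref{Gi}) this frequency locking was found numerically in \cite{CTVV03} and interpreted through invariant manifolds in \cite{LMM18}. It has been seen in experiments \cite{PS05}. Liu, Xin and Yu \cite{LXY13} computed several plateaus for (\ref{Gc}) and (\ref{Gs}), and noticed that different values of $d$ can give the same speed. They saw no plateaus for (\ref{Gv}) or in the stochastically shifted flow. Further computations appear in \cite{LX23}. We know of no earlier proof of locking for (\ref{Gc}) or (\ref{Gs}).

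Periodicity alone does not decide which rationals lock. The Josephson equation $\dot x=\sin x+a+b\cos t$ locks only at integers \cite{BKT10}. Glutsyuk and Rybnikov \cite{GR17} showed that if $\sin x$ is replaced by an analytic function with at least two different harmonics, then some analytic forcing locks all rationals. The flow (\ref{V}) has a single spatial harmonic and a prescribed forcing, so higher resonances must come from the deformation of the front.

In this paper we show that the front generates all of them. In section 2 we reduce (\ref{Gc}) and (\ref{Gs}) to a parabolic equation for a graph. In section 3 we first prove locking at every rational ratio in the shifted flow (Theorem \ref{main}). We then compute plateau widths in the shifted and amplified flows (Theorem \ref{width}), and rule out locking in the viscous and stochastic cases (Theorem \ref{none}). Section 4 describes what remains open.

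\section{G-equation Models}

We take $G(\x,0)=x$, where $\x=(x,y)$. The speed $s_T$ is the large time growth rate of the burned area $\{G<0\}$ per unit width. From now on $x,y,t,G$ are multiplied by $2\pi$. Speeds are unchanged, the flow has periods $2\pi$ and $2\pi/\omega$, and the parameters become
\[
s=s_L,\qquad \nu=2\pi d,\qquad
\ell=\begin{cases}0&\text{for (\ref{Gc})},\\ \nu&\text{for (\ref{Gs})},\end{cases}
\qquad \Ah=|A|(1+2\ell).
\]
We write $\lambda=(s,\nu,A,B,\omega)$. Always $\nu,\omega>0$, but the proofs allow $s,A,B$ of either sign.

For a front $x=u(y,t)$, put $\phi=\arctan u_y$ and $U=u+B\sin\omega t$. Then $n=(\cos\phi,-\sin\phi)$ and $n\cdot D\V\cdot n=-A\cos U\cos y\cos2\phi$. The motion law is
\be\label{u}
u_t=F[u]:=\nu\phi_y-A(\sin U\sin y)_y+(s-\ell A\cos U\cos y\cos2\phi)\sec\phi .
\ee
We solve it in the space $X$ of even $2\pi$-periodic $C^{2,1/2}$ functions, and write $\av{\cdot}$ for the mean over $0\le y\le\pi$. The angle $\phi$ vanishes at $y=0,\pi$ and satisfies
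\be\label{phi}
\phi_t=\nu\cos^2\!\phi\;\phi_{yy}+(s\sin\phi+b)\phi_y+f,
\ee
where
\begin{align*}
b&=-A\cos U\sin y+\ell A\cos U\cos y\,(3\sin\phi-2\sin^3\phi),\\
f&=A(\sin U\sin y-\cos U\cos y\sin2\phi)\\
&\qquad+\ell A\cos2\phi\,(\sin U\cos y\sin\phi+\cos U\sin y\cos\phi).
\end{align*}
In particular $|b|,|f|\le\Ah$.

We use the following standard parabolic facts \cite{LSU68,H91}. A solution of (\ref{u}) exists as long as its slope is bounded, and a slope bound controls all higher derivatives at positive times. The strong comparison principle holds. Finally, the solution at time $2\pi/\omega$ is a real analytic function of the initial value and of $\lambda$. This follows from the Schauder estimates and the analytic implicit function theorem, applied in the variable $\tau=\omega t$.

We also need an oscillatory integral estimate. For an interval $I\subset[0,2\pi M]$, an integer $k\ne0$, $B>0$ and $0<\eta<1$,
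\be\label{osc}
\Big|\int_I q(\tau)e^{ikB\sin\tau}d\tau\Big|\le C_M\Big(\eta\|q\|_\infty+\frac{\|q\|_{C^1}}{B\eta}\Big).
\ee
To see this, remove the $\eta$-neighborhoods of the zeros of $\cos\tau$ and integrate by parts on the rest.

Let $\Omega$ be the union of the open sets
\[
\Omega_1=\{s>8\Ah\},\qquad \Omega_2=\{\nu>26\Ah,\ s>-\Ah\},
\]
\[
\Omega_3(R)=\{0<s<R,\ R^{-1}<\nu<R,\ |A|<R,\ \omega>R^{-1},\ B>B_1(R)\},\quad R>1.
\]
The large constant $B_1(R)$ is fixed in the next two proofs.

\begin{lem}\label{slope}
Near each point of $\Omega$ there is a function $\Phi:[0,\pi]\to(0,\pi/2)$, independent of $\lambda$, with the following property. Solutions starting in the closed convex set
\[
K=\{v\in X:\ -\Phi(\pi-y)\le\arctan v_y\le\Phi(y)\ \text{on }[0,\pi]\}
\]
are global and have uniformly bounded slope, and the period map $T$ sends $K$ into its interior. In $\Omega_2$ one can take $\Phi$ so that $|\phi|\le\pi/4$ at all times.
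\end{lem}

\begin{proof}
The substitution $(y,\phi)\to(\pi-y,-\phi)$ preserves the form of (\ref{phi}), so it is enough to find an upper barrier. A decreasing $\Phi$ is a strict supersolution if
\be\label{bar}
\nu\cos^2\!\Phi\;\Phi''+(s\sin\Phi-\Ah)\Phi'+\Ah<0.
\ee
In that case the bound $\phi\le\Phi$ persists and is strict for $t>0$. In $\Omega_1$ take $\Phi=\pi/2-\epsilon-y/3$, with $\epsilon>0$ so small that $s\sin\Phi>4\Ah$. In $\Omega_2$ take $\Phi=\pi/4-y^2/13$. Then $|\Phi'|<1/2$, and the left side of (\ref{bar}) is at most $-\nu/13+2\Ah<0$.

In $\Omega_3(R)$ we correct this last barrier. Let $\theta=B\sin\omega t$, let $J_n$ denote the Bessel functions, and put
\[
\Theta(t)=\int_0^t\big(e^{i\theta}-J_0(B)\big)dt',\qquad \epsilon=|J_0(B)|+\sup|\Theta|.
\]
The function $\Theta$ vanishes at multiples of the period, and $\epsilon\le C_RB^{-1/2}$ by (\ref{osc}). Write $b=\Re(e^{i\theta}b_0(u,y,\phi))$ and $f=\Re(e^{i\theta}f_0(u,y,\phi))$, and set
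\[
\Psi(x,y,t)=\Phi(y)+\Re\big(\Theta(t)[b_0(x,y,\Phi)\Phi'+f_0(x,y,\Phi)]\big).
\]
For small $\epsilon$ we have $0<\Psi<1$. Suppose $\phi$ touches $\Psi(u,y,t)$ from below. At that point $\phi=\Phi+O(\epsilon)$ and $\phi_y=\Phi'+O(\epsilon)$, so $u_{yy}$ and $u_t$ are $O(1)$. Hence
\[
\phi_{yy}\le\Phi''+O(\epsilon),\qquad
\phi_t\ge\Psi_t+O(\epsilon)=b\Phi'+f+O(\epsilon),
\]
with constants depending only on $R$. Equation (\ref{phi}) gives $0\le-\nu/13+O(\epsilon)$, which is false if $B_1(R)$ is large. So $\Psi$ is a strict barrier, and it equals $\Phi$ after each period.
\end{proof}

The solutions $u^c$ with constant initial values $c$ satisfy $\partial_cu^c>0$. Thus $G(u^c(y,t),y,t)=c$ defines a smooth solution of (\ref{Gc}) or (\ref{Gs}) with $G(\x,0)=x$, and $s_T=\lim\av{u^0}/t$.

\begin{lem}\label{speed}
The ratio $\rho=s_T/\omega$ exists and is continuous on $\Omega$. All solutions starting in $K$ have speed $s_T$, and
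\be\label{bd}
|s_T-s|\le\Ah\ \text{ in }\Omega,\qquad |s_T-s|\le1/R\ \text{ in }\Omega_3(R).
\ee
If $s>\ell|A|$, then $s_T\ge s-\ell|A|$.
\end{lem}

\begin{proof}
The map $T$ preserves order and commutes with adding $2\pi$. So the sequence $\lceil\max T^n0/2\pi\rceil$ is subadditive and $\lfloor\min T^n0/2\pi\rfloor$ is superadditive. Their difference is bounded by Lemma \ref{slope}. Hence $|T^n0-2\pi n\rho|\le C$ for some $\rho$, locally uniformly in $\lambda$. This gives existence and continuity. Any other initial value lies between two multiples of $2\pi$, and so has the same speed.

The flat fronts $(s\pm\Ah)t$ are super- and subsolutions, which gives the first bound. For the second, write the value of $F$ on a constant $x$ as $s+\Re(e^{i\theta}F_0(x,y))$. For $|c-s|\le1$, the function $\bar u=ct+\Re(\Theta(t)F_0(ct,y))$ satisfies $\bar u_t-F[\bar u]=c-s+O(\epsilon)$. Take $c=s\pm1/R$ and enlarge $B_1(R)$. The last claim follows from
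\be\label{mean}
\frac{d}{dt}\av{u}=\av{(s-\ell A\cos U\cos y\cos2\phi)\sec\phi},
\ee
which is the mean of (\ref{u}).
\end{proof}

For the amplified flow, set $B=0$ and replace $A$ by $A\sin\omega t$ in (\ref{u}), (\ref{phi}) and (\ref{mean}). Both lemmas then hold in $\Omega_1$ with the same proofs.

\section{Analytical Results}

Given $(s_L,d,A,B)$, we say that a rational $r$ is \emph{locked} if there is a frequency $\omega_0$ such that $s_T=r\omega$ on a full neighborhood of $(s_L,d,A,B,\omega_0)$. Locking thus includes both a plateau in $\omega$ and exact local independence of $d$.

\subsection{Periodically shifted flow}

\begin{thm}\label{main}
Consider (\ref{Gc}) or (\ref{Gs}) in the flow (\ref{V}). The following statements hold for all $(s_L,d,A,B)\in(0,\infty)^4$ outside a set of Lebesgue measure zero.
\begin{itemize}
\item[(a)] If $\Ah<\max(s_L/10,\,d/5)$ and $\ell A<s_L$, then every positive rational is locked.
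\item[(b)] If $s_L,d,A\in(1/R,R)$ and $B>B_0(R)$, then every rational in $(0,R)$ is locked. Here $R>1$ is arbitrary and $B_0(R)$ depends only on $R$.
\item[(c)] If $\Ah<s_L/30$, then $\omega\mapsto s_T/\omega$ is a devil's staircase. That is, it is continuous and nonincreasing from $(0,\infty)$ onto $(0,\infty)$, it takes each rational value on an interval of positive length and each irrational value once, and its plateaus are dense.
\end{itemize}
\end{thm}

The condition $\ell A<s_L$ says that strain alone cannot reverse the burning. It is vacuous for (\ref{Gc}).

Fix $r=N/M$ with $N,M$ positive integers, and let $P=T^M-2\pi N$. Fixed points of $P$ are periodic fronts with $\rho=r$. A plateau can collapse to a point only on the set
\[
D_r=\overline{\{\rho>r\}}\cap\overline{\{\rho<r\}}\qquad(\text{closures in }\Omega).
\]
We first show that $D_r$ is locally either an analytic hypersurface or of codimension at least two. A hypersurface would extend to a limit in which the front obeys an ordinary differential equation. There it would force a certain Fourier coefficient to vanish, and a parity argument shows that this coefficient is not zero. Analytic continuation along a monotone parameter was used for circle flows in \cite{GR17}.

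Write $\lambda=(s,\lambda')$ with $\lambda'=(\nu,A,B,\omega)$.

\begin{lem}\label{local}
Let $\lambda_0\in D_r$. For $c\in\R$ and $\lambda$ near $\lambda_0$ there are analytic functions $v(c,\lambda)\in K$ and $\mu(c,\lambda)\in\R$, with $v-c$ and $\mu$ of period $2\pi$ in $c$, such that
\be\label{LS}
Pv=v+\mu,\qquad\av{v}=c.
\ee
If $\mu(\cdot,\lambda)>0$ then $\rho>r$, and if $\mu(\cdot,\lambda)<0$ then $\rho<r$. Moreover $\partial_s\mu>0$, and $\lambda\in D_r$ if and only if $\mu(\cdot,\lambda)\equiv0$.
\end{lem}

\begin{proof}
Suppose $Pv>v$ everywhere for some $v\in K$. This persists for nearby $\lambda$ and gives $\rho\ge r$ there. The reverse inequality is similar. Hence
\be\label{star}
\text{for $\lambda\in D_r$ and $v\in K$, the function $Pv-v$ has a zero.}
\ee

Let $\lambda=\lambda_0$. The map $v\mapsto Pv-\av{Pv}+c$ sends $K\cap\{\av{v}=c\}$ into a compact subset of itself. Schauder's theorem gives a solution of (\ref{LS}), and $\mu=0$ by (\ref{star}).

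Let $v\in K$ be any fixed point. It is interior to $K$, and $DP(v)$ is compact and strongly positive. By the Krein-Rutman theorem, $DP(v)$ has a simple principal eigenvalue with an eigenfunction $\chi>0$ and a positive eigenfunctional $\chi^*$. This eigenvalue is $1$, since otherwise $v+\epsilon\chi$ violates (\ref{star}).

The linearization of (\ref{LS}) is $(h,\mu)\mapsto(DP\,h-h-\mu,\av{h})$, a Fredholm operator of index zero. On its kernel, applying $\chi^*$ gives $\mu=0$. Then $h$ is a multiple of $\chi$ with mean zero, so $h=0$. Thus (\ref{LS}) has a locally unique solution, analytic in $(c,\lambda)$. At $\lambda_0$ it has $\mu=0$ by (\ref{star}), and so $\partial_cv=\chi/\av{\chi}>0$.

It follows that the mean is a local homeomorphism from the fixed point set to $\R$. It is proper by compactness of $P$, so it is a covering. Each component of the fixed point set is therefore an increasing curve $v(c)$, $c\in\R$. Any fixed point is touched from below by some $v(c)$, and then equals it by strong comparison. So there is only one curve, and $v(c+2\pi)=v(c)+2\pi$. The local solutions now glue together, by compactness of $\R/2\pi\mathbb Z$.

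Differentiating (\ref{u}) in $s$ produces the source $\sec\phi>0$, so $\partial_sP>0$. Hence $\partial_s\mu=\chi^*(\partial_sP)/\chi^*(1)>0$ at $\lambda_0$, and $\partial_s\mu>0$ nearby. If $\mu(\cdot,\lambda)>0$, there is $\delta>0$ with $Pv(c,\lambda)\ge v(c+\delta,\lambda)$ for all $c$. Iteration gives $\rho>r$. The negative case is symmetric. If $\mu(\cdot,\lambda)\equiv0$, small changes of $s$ produce both cases, so $\lambda\in D_r$. The converse follows from (\ref{star}).
\end{proof}

Solve $\mu(0,s,\lambda')=0$ for $s=S(\lambda')$ on a small ball, and put
\[
h(\lambda')=\int_0^{2\pi}\mu(c,S(\lambda'),\lambda')^2\,dc.
\]
Near $\lambda_0$ we have $D_r=\{s=S(\lambda'),\ h(\lambda')=0\}$, with $S$ and $h$ analytic. Let $D_r^*$ be the set of points of $D_r$ at which $h\equiv0$. Its projection to $\lambda'$ is an open map. It is closed in $\Omega$, because an analytic function vanishing on an open part of a ball vanishes on the whole ball.

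The zero set of a nonzero analytic function on a ball in $\R^4$ lies in countably many three dimensional submanifolds. Therefore
\be\label{null}
\text{the projection of $D_r\setminus D_r^*$ to $(s,\nu,A,B)$ has measure zero.}
\ee
It remains to exclude $D_r^*$. Set $B_0(R)=B_1(8R^2)$.

\begin{lem}\label{cont}
Suppose $D_r^*$ contains a point $\lambda_0$ satisfying either the hypotheses of (a), or those of (b) together with $\omega>1/(2R^2)$. Then for every $\lambda'$ with $\nu>26\Ah$ there is an $s$ with $(s,\lambda')\in D_r\cap\Omega_2$.
\end{lem}

\begin{proof}
Consider a path of points $\lambda'$ along which the segments $|s-r\omega|\le\Ah$ lie in $\Omega$. By (\ref{bd}), these segments contain all points of $D_r$ over the path. The part of the path covered by $D_r^*$ is open, and it is closed by compactness. So it is empty or the whole path.

Over the connected set $\{\nu>26\Ah\}$ the segments lie in $\Omega_2$. It is thus enough to reach this set from $\lambda_0'$. In case (a), either we are already there or $s_0>10\Ah_0$. In the latter case decrease $A$ to zero. The segments stay in $\Omega_1$, since $r\omega-\Ah\ge s_0-2\Ah_0>8\Ah$.

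In case (b), also decrease $A$ to zero, and count only points of $D_r^*$ in the segments $|s-r\omega|\le1/(8R^2)$. On these segments $|s-s_0|\le1/(4R^2)$, so they lie in $\Omega_3(8R^2)$. By (\ref{bd}) they contain all points of $D_r\cap\Omega_3(8R^2)$ over the path, and the same argument applies.
\end{proof}

For $0<a<1/30$, let $Z(y;m)$ solve
\be\label{Z}
Z_y=\tan(a\sin Z\sin y),\qquad\av{Z}=m.
\ee
It is well defined because $Z(0)\mapsto\av{Z}$ is an increasing diffeomorphism of $\R$. These curves are steady fronts in which curvature balances advection. Their mean length
\[
L(m)=\av{\sec(a\sin Z\sin y)}=\sum_kL_k(a)e^{ikm}
\]
is smooth and $2\pi$-periodic.

\begin{lem}\label{slow}
Assume the conclusion of Lemma \ref{cont}. For all $a\in(0,1/30)$ and $B>0$ there is $\sigma\in[r/\sqrt2,r]$ such that every solution of
\be\label{ode}
m'(\tau)=\sigma L(m+B\sin\tau)
\ee
satisfies $m(2\pi M)=m(0)+2\pi N$.
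\end{lem}

\begin{proof}
Take the point of $D_r\cap\Omega_2$ over $\lambda'=(\delta^2,a\delta^2,B,\delta^3)$, with $\delta$ small. After a change of time scale, (\ref{u}) has $\nu=1$, $A=a$, $\omega=\delta$ and $\ell\le\delta^2$. Call its laminar speed $\delta\sigma_\delta$. By Lemma \ref{local}, for every $c$ there is a periodic front with initial mean $c$ and $|\phi|\le\pi/4$. Averaging (\ref{mean}) in time gives $r/\sqrt2-O(\delta)\le\sigma_\delta\le r+O(\delta)$.

Let $w=\phi-a\sin U\sin y$. Then $u_t=w_y+H$, where $H$ is the last term of (\ref{u}). We have $|H|\le C\delta$ and $|H_y|\le C\delta(1+|w_y|)$. Since
\[
w_t=\cos^2\!\phi\,(w_{yy}+H_y)-a\cos U\sin y\,(w_y+H+B\delta\cos\delta t),
\]
there is $C_1$, independent of $\delta$ and $c$, with
\[
|w_t-\cos^2\!\phi\;w_{yy}|\le(a+C_1\delta)|w_y|+C_1\delta.
\]
The function $w$ is periodic in $t$ and vanishes at $y=0,\pi$. At an interior maximum of $\pm w-2C_1\delta\,y(\pi-y)$ we would have $2\le2\pi(a+C_1\delta)+1$, which is false for small $\delta$. Hence $w=O(\delta)$.

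Thus $U(\cdot,t)$ solves the equation in (\ref{Z}) up to $O(\delta)$. Gronwall's inequality gives $U=Z(\cdot\,;\av{U})+O(\delta)$. By (\ref{mean}), $m=\av{u}$ satisfies
\[
\frac{dm}{d\tau}=\sigma_\delta L(m+B\sin\tau)+O(\delta),\qquad\tau=\delta t,
\]
with $m(0)=c$ and $m(2\pi M)=c+2\pi N$. Let $\delta\to0$ along a sequence for which $\sigma_\delta$ converges.
\end{proof}

The next step is modeled on the Bessel asymptotics of Josephson tongues \cite{KR14}.

\begin{lem}\label{bessel}
The conclusion of Lemma \ref{slow} implies $L_{2M}(a)=0$ for all $a\in(0,1/30)$.
\end{lem}

\begin{proof}
Fix $a$ and let $B\to\infty$. The solution with $m(0)=c$ satisfies
\be\label{int}
m(\tau)=c+\sigma L_0\tau+\sigma\sum_{k\ne0}L_k\int_0^\tau e^{ikm(\tau')}e^{ikB\sin\tau'}d\tau'.
\ee
Here $m'$ is bounded independently of $B$ and $c$, and $\sum|kL_k|<\infty$. By (\ref{osc}) with $\eta=B^{-1/2}$, the sum is $O(B^{-1/2})$ on $[0,2\pi M]$. The condition at $\tau=2\pi M$ gives $\sigma L_0=r+O(B^{-1/2})$. So $m=c+r\tau+O(B^{-1/2})$.

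Now apply (\ref{osc}) with $q=e^{ikm}-e^{ik(c+r\tau)}$ and $\eta=B^{-1/4}$. Then (\ref{int}) yields
\[
2\pi(N-M\sigma L_0)=\sigma\sum_{k\ne0}L_ke^{ikc}\int_0^{2\pi M}e^{ik(r\tau+B\sin\tau)}d\tau+O(B^{-3/4}),
\]
uniformly in $c$. The coefficient of $e^{2iMc}$ gives $L_{2M}J_{2N}(2MB)=O(B^{-3/4})$. Since $\limsup_{x\to\infty}\sqrt x\,|J_{2N}(x)|>0$, we get $L_{2M}=0$.
\end{proof}

\begin{lem}\label{odd}
For each $k\ge1$ there is a rational $n_k$, with odd numerator and odd denominator, such that
\[
L_{2k}(a)=\frac{n_k}{(k!)^2}\Big(\frac a4\Big)^{2k}+O(a^{2k+2})\qquad(a\to0).
\]
In particular $L_{2k}(a)\ne0$ for small $a>0$.
\end{lem}

\begin{proof}
Put $Z=m-iv$, $\eta=ae^{im}/2$ and $\tilde\eta=ae^{-im}/2$. Then
\[
v_y=\tanh W,\quad\av{v}=0,\quad L=\av{\operatorname{sech}W},\qquad
W=(\eta e^v-\tilde\eta e^{-v})\sin y.
\]
By the implicit function theorem, $v$ and $L$ are holomorphic near $0$ in independent variables $(\eta,\tilde\eta)$. The only monomial of degree at most $2k+1$ that contributes to $L_{2k}$ is $\eta^{2k}$. So we may set $\tilde\eta=0$. With $z=\eta^2/4$, the number $n_k$ is then the coefficient of $z^k/(k!)^2$ in $L$.

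Write $\tanh x=\sum t_jx^{2j+1}/(2j+1)!$ and $\operatorname{sech}x=\sum E_jx^{2j}/(2j)!$. The $t_j$ are integers, and the Euler numbers $E_j$ are odd integers. In the variable $\xi=\eta\cos y$ the problem becomes
\be\label{formal}
\partial_\xi v=-\sum_{j\ge0}t_je^{(2j+1)v}\frac{(\eta\sin y)^{2j}}{(2j+1)!},\qquad
L=\sum_{j\ge0}E_j\Big\langle e^{2jv}\frac{(\eta\sin y)^{2j}}{(2j)!}\Big\rangle .
\ee

Let $\mathcal O$ be the ring of rationals with odd denominator. Let $\H$ consist of the formal series
\[
\sum_{i,j\ge0}h_{ij}\frac{z^i}{(i!)^2}\frac{\xi^j}{j!},\qquad h_{ij}\in\mathcal O.
\]
If we substitute $z=z_1z_2$, the condition says that all derivatives in $(z_1,z_2,\xi)$ at the origin lie in $\mathcal O$. So $\H$ is a ring. We need three further properties.

(i) If $h\in\H$ has no constant term, then $h^j/j!\in\H$. This classical observation of Hurwitz \cite{H99} follows by induction from $\partial(h^j/j!)=(h^{j-1}/(j-1)!)\,\partial h$ in the variables $z_1,z_2,\xi$. Consequently $e^{jh}\in\H$ and $e^{2jh}\in1+2\H$ for integers $j$.

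(ii) The operations $\int_0^\xi$ and $\av{\cdot}$ preserve $\H$. For the mean, note that odd powers of $\xi$ average to zero and $\av{\xi^{2j}/(2j)!}=z^j/(j!)^2$.

(iii) Both $(\eta\sin y)^{2j}/(2j)!$ and $(\eta\sin y)^{2j}/(2j+1)!$ belong to $\H$. Indeed, each equals $p^j/j!$ divided by an odd integer, where $p=2z-\xi^2/2\in\H$.

Solve the first equation of (\ref{formal}) by iteration from $v=0$: integrate the right side in $\xi$ and subtract the mean. Give $\xi$ degree one and $z$ degree two. Each iteration fixes one more degree, and by (i)--(iii) each iterate lies in $\H$ and has no constant term. The limit $v\in\H$ is the Taylor series of the true solution, because the equation determines that series recursively. Reducing the second equation modulo $2\H$ gives
\[
L\equiv\sum_j\Big\langle\frac{(\eta\sin y)^{2j}}{(2j)!}\Big\rangle=\sum_j\frac{z^j}{(j!)^2}.
\]
Hence $n_k\in1+2\mathcal O$.
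\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Lemmas \ref{slow}--\ref{odd} show that the hypothesis of Lemma \ref{cont} never holds. Discard the null sets (\ref{null}) for all $r$, and fix any remaining parameters.

In case (a), let $I=(0,\infty)$. By Lemma \ref{speed}, $\rho\to\infty$ as $\omega\to0$ and $\rho\to0$ as $\omega\to\infty$. In case (b), let $I=[s/(2r),2s/r]$. On it $\omega>1/(2R^2)$ and $|s_T-s|<s/8$. In both cases $\rho-r$ takes both signs on $I$, and no $\omega\in I$ gives a point of $D_r$.

So the interiors in $\Omega$ of $\{\rho\ge r\}$ and $\{\rho\le r\}$ cover $I$, and both meet it. Since $I$ is connected, they have a common point on $I$. Near that point $\rho\equiv r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We first show that $u=u^0$ satisfies $u_t\ge s/3$. The function $\Phi=\pi/4-y/12$ satisfies (\ref{bar}), so $|\phi|\le\pi/4$. We bound $\phi_y$ from below by Kruzhkov's doubling of variables (see \cite{AC09}). Let
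\[
\kappa=\frac{s}{2\nu},\qquad\psi(z)=\kappa\Big(z-\frac{z^2}{4\pi}\Big),\qquad0\le z\le2\pi.
\]
The function $\phi(y_1,t)-\phi(y_2,t)-\psi(z)$, with $z=y_2-y_1$, is nonpositive at $t=0$ and at $z=0,2\pi$. Suppose it has a positive maximum on a bounded time interval. There $\phi_y=-\psi'$ at both points, $\phi_{yy}(y_1)\le\psi''$ and $-\phi_{yy}(y_2)\le\psi''$. With subscripts for the two points, (\ref{phi}) gives
\[
0\le-\frac{s}{4\pi}-\psi'\Gamma+2\Ah,\qquad
\Gamma=s(\sin\phi_1-\sin\phi_2)+b_1-b_2.
\]
We have $\sin\phi_1-\sin\phi_2\ge\kappa z/(2\sqrt2)$. Since $|u_y|\le1$, the formula for $b$ gives $|b_1-b_2|\le\Ah z+2\Ah(\sin\phi_1-\sin\phi_2)$. Hence $\Gamma\ge z(s\kappa/4-\Ah)$, and also $\Gamma\ge-2\Ah$.

If $\Gamma<0$, then $0\le\psi'\le\kappa<4\Ah/s$. So in all cases $-\psi'\Gamma\le8\Ah^2/s$, and
\[
\frac1{4\pi}\le\frac2{30}+\frac8{900},
\]
which is false. Letting $z\to0$ we obtain $\nu\phi_y\ge-s/2$. Since $|\V|\le A$, it follows that $u_t\ge-s/2+(s-\Ah)\sec\phi\ge s/3$.

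Now let $\omega_-<\omega_0<\omega_+$. In the variable $\tau=\omega t$ the equation is $\omega u_\tau=F[u]$, with $F$ independent of $\omega$. Let $u$ be the solution at $\omega_0$, and put $u_n=u|_{\tau=2\pi n}$. Since $F[u]\ge s/3$, it is a uniformly strict subsolution at $\omega_-$ and a uniformly strict supersolution at $\omega_+$. On each period we may therefore add to it, or subtract from it, a small multiple of $\tau-2\pi n$. Comparison gives $\delta>0$ such that
\[
T_{\omega_-}^ju_n\ge u_{n+j}+\delta,\qquad T_{\omega_+}^ju_n\le u_{n+j}-\delta\qquad(n\ge0,\ j\ge1).
\]
The $u_n$ are precompact modulo $2\pi$, so $|u_{n+j}-u_n-2\pi k|<\delta$ for some integers $n,k$ and $j\ge1$. Therefore
\[
\rho(\omega_-)\ge k/j\ge\rho(\omega_+).
\]
Thus $\rho$ is nonincreasing, and its value on any plateau is rational. By (a), every positive rational has a plateau. By continuity, every interval on which $\rho$ is not constant contains one of these plateaus. So they are dense.
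\end{proof}

The bound $\nu\phi_y\ge-s/2$ holds for every $u^c$, and it makes the corrected burning speed positive. Part (c) is therefore also valid for the models in which that speed is cut off at zero.

\subsection{Plateau widths and the amplified flow}

The next result has no exceptional set in $s_L$ or $d$. Let $g(\tau)=\sum g_ne^{in\tau}$ be $e^{iB\sin\tau}$ for the shifted flow and $\sin\tau$ for the amplified flow. For an integer $N\ge1$ put
\[
\kappa_n=s\Big(1+\frac{2n}N\Big),\qquad Q_N=\sum_n\frac{g_n\,g_{-N-n}}{\nu^2+\kappa_n^2}.
\]

\begin{thm}\label{width}
Consider (\ref{Gc}) or (\ref{Gs}) in either flow, and fix $s_L,d>0$, $B$ and $N$. For small $A>0$, the set $\{\omega:s_T=N\omega/2\}$ is an interval of length
\be\label{W}
\frac{|Q_N|}{2N}\sqrt{(1+\ell^2)\big(s^2\ell^2+(s-2\ell\nu)^2\big)}\;A^2+O(A^3).
\ee
If $Q_N\ne0$, the ratio $N/2$ is locked. This holds in the shifted flow for all $B$ outside a discrete set, and in the amplified flow for $N=2$.
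\end{thm}

For example, the plateau $s_T=\omega$ of (\ref{Gc}) in the amplified flow has width $s_LA^2/(64\pi^2d^2)+O(A^3)$.

\begin{proof}
Let $r=N/2$ and $\omega_0=s/r$. At $A=0$ we have $\rho=s/\omega$, so the point with $A=0$ and $\omega=\omega_0$ lies in $D_r\cap\Omega_1$. Lemma \ref{local} applies there, with the same proof for both flows. At $A=0$ it gives $v=c$ and $\partial_\omega\mu<0$. Solve $\mu=0$ for an analytic function $\omega=\omega(c,A)$.

By (\ref{bd}), every frequency with $\rho=r$ is close to $\omega_0$. By Lemma \ref{local}, these frequencies form exactly the range of $\omega(\cdot,A)$. At an interior point of the range $\mu$ changes sign. This persists under small changes of all parameters, so $r$ is locked there.

Expand the periodic front in $A$. The mean of the first order equation gives $\partial_A\omega(c,0)=0$, and
\[
u=c+r\tau+Au_1(\tau)\cos y+O(A^2),\qquad
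\omega_0u_1'+\nu u_1=-\Re\big((\ell-i)\zeta\big),
\]
where $\zeta=g(\tau)e^{i(c+r\tau)}$. The periodic solution is
\[
u_1=-\Re\Big((\ell-i)e^{ic}\sum_n\frac{g_ne^{i(n+r)\tau}}{\nu+i\kappa_n}\Big).
\]
Denote time averages by a bar. Then (\ref{mean}) gives
\[
r\,\omega(c,A)=s+A^2\Big(\frac s4\,\overline{u_1^2}+\frac\ell2\,\overline{u_1\Im\zeta}\Big)+O(A^3).
\]
The terms that depend on $c$ come from pairs $n+n'=-N$, for which $\kappa_{n'}=-\kappa_n$. In the two averages they are, respectively,
\[
\tfrac12\Re\big((\ell-i)^2Q_Ne^{2ic}\big),\qquad
\tfrac12\Re\big(i(\ell-i)\nu Q_Ne^{2ic}\big).
\]
So the coefficient of $A^2$ is a constant plus
\[
\tfrac18\Re\big[(\ell-i)\big(s\ell-i(s-2\ell\nu)\big)Q_Ne^{2ic}\big].
\]
Its oscillation in $c$, divided by $r$, gives (\ref{W}). The square root there never vanishes.

For the amplified flow, $Q_2=-1/(4\nu^2)$. For the shifted flow, $g_n=J_n(B)$ and $Q_N$ is entire in $B$. Its terms of lowest order $B^N$ come from $-N\le n\le0$, and all have the sign $(-1)^N$. Hence its zeros are isolated.
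\end{proof}

\subsection{Viscous model and stochastically shifted flow}

As in \cite{LXY13}, the random shift solves $d\theta=-\alpha\theta\,dt+\sqrt2\,\alpha^{3/4}dW$ in the original time variable, and $\alpha$ plays the role of the frequency. We take $\theta$ stationary.

\begin{thm}\label{none}
Consider either (\ref{Gv}) in a smooth space-time periodic flow $\V(\x,\omega t)$, or (\ref{Gi}) in the stochastically shifted flow. The flow intensity is arbitrary. Then $s_T$ exists, is deterministic, and is strictly increasing in $s_L$. In particular no rational is locked. Moreover, with the other parameters fixed, for all but countably many $s_L$ the ratio of $s_T$ to the frequency is irrational at almost every frequency.
\end{thm}

\begin{proof}
Let $s'>s>0$, and mark the quantities belonging to $s'$ with a prime.

\emph{Viscous model.} The difference of two solutions satisfies a linear equation $z_t-\nu\Delta z+\beta\cdot Dz=0$ with $|\beta|\le\|\V\|_\infty+s$. By Harnack's inequality, the period map for $G-x$ is a strict contraction in the oscillation norm on periodic functions modulo constants. Its fixed point gives a solution $x-s_Tt+w$ with $w$ space-time periodic. By comparison, $s_T$ is the flame speed.

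The function $z=w'-w$ satisfies, with a bounded $\beta$,
\[
z_t-\nu\Delta z+\beta\cdot Dz=s_T'-s_T-(s'-s)|{\bf e}_1+Dw|.
\]
If $s_T'\le s_T$, then $z$ is a periodic subsolution, hence constant by the strong maximum principle. This forces $Dw\equiv-{\bf e}_1$, which contradicts periodicity.

\emph{Random shift.} Call a path admissible if $|\dot\x-\V|\le s$. The value $G(\x,t)$ is the minimum of $G(\cdot,t_0)$ over the starting points of admissible paths on $[t_0,t]$ that end at $\x$. The largest $x$-displacement of an admissible path is a stationary subadditive process with linear bounds. By Kingman's theorem, $\min(G-x)/t$ converges almost surely to a constant $-s_T$.

Choose $t_*$ with $st_*\ge2\pi+1$ and $(s'-s)t_*\ge2\pi+2$. Call the interval $[t_0,t_0+t_*]$, where $t_0=nt_*$, good if
\[
|\theta(t_0+t)-\theta(t_0)-\Lambda t|\le\delta\qquad(0\le t\le t_*).
\]
The Ornstein-Uhlenbeck process is mixing and has full support in the continuous paths. So good intervals have a positive frequency $p$. Integration by parts shows that on a good interval
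\[
\Big|\int\V(\x(t),t)\,dt\Big|\le C\Big(\frac{1+t_*}{\Lambda}+\delta t_*\Big)
\]
along every $s'$-admissible path. Fix $\Lambda$ and $\delta$ so that the right side is at most $1$. Then
\be\label{ball}
\min_{|{\bf y}-\x|\le st_*+1}G({\bf y},t_0)\le G(\x,t_0+t_*)\le\min_{|{\bf y}-\x|\le st_*-1}G({\bf y},t_0),
\ee
and likewise for $G'$ with $s'$. The first inequality is immediate. For the second, let ${\bf I}({\bf a})$ be the integral of $\V$ along the path $\dot\x=\V+{\bf a}$ starting at ${\bf y}$. The map ${\bf a}\mapsto(\x-{\bf y}-{\bf I}({\bf a}))/t_*$ sends the disc $|{\bf a}|\le s$ into itself. A Brouwer fixed point gives an admissible path from ${\bf y}$ to $\x$.

By (\ref{ball}), the oscillation of $G-x$ is at most $2st_*$ at the end of each good interval. It grows at a bounded rate, and the gaps between good intervals are $o(t)$. Hence $(G-x)/t\to-s_T$ uniformly, and $s_T$ is the flame speed.

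An inequality $G'\le G-k$ persists in time by comparison. Since $G(\x-2\pi{\bf e}_1,t)=G(\x,t)-2\pi$ and $s'T$-independent choice of $t_*$ gives $s't_*-1\ge st_*+1+2\pi$, the bounds (\ref{ball}) increase $k$ by $2\pi$ across each good interval. Thus $s_T'-s_T\ge2\pi p/t_*>0$.

\emph{The last assertion.} The speed is measurable in the frequency, being a pointwise limit of continuous functions (expectations, in the random case). For a fixed rational $r$, the sets of frequencies with ratio $r$ are disjoint for different $s_L$. Only countably many of them can have positive measure. Take the union over $r$.
\end{proof}

\section{Concluding Remarks}

We have proved that the curvature and strain G-equations lock at positive Markstein number, with speeds exactly independent of $d$ on the plateaus. The few ratios visible in computations are part of a full set of resonances: in the range of Theorem \ref{main}(a), every positive rational occurs. Viscosity and random shifts make $s_T$ strictly increasing in $s_L$, and this removes locking at all flow intensities.

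Our locking theorems require the front to remain a graph. They reach strong flows when $B$ is large, and for (\ref{Gc}) also when $d$ is large. They do not cover the values $s_L=1$, $A=4$, $B=1$ with small $d$ computed in \cite{LXY13}, where pockets of unburned fuel may detach. We also leave open whether the exceptional set in Theorem \ref{main} is empty, and whether all rationals lock in the amplified flow.

\end{document}
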